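\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{notations}{Notations}

\def\E{\mathbb{E}}
\def\real{\mathbb{R}}
\def\D{\mathbb{D}}
\def\A{\mathcal{A}}
\def\F{\mathcal{F}}
\def\J{\mathcal{J}}
\def\HH{\mathfrak{H}}
\def\eps{\varepsilon}

\title{The It\^o-Tanaka Trick: sharp range and anticipating fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
We determine, endpoints included, how many derivatives a Malliavin differentiable random field gains when it is averaged along a fractional Brownian motion. The field need not be adapted. We then prove path-by-path well-posedness of fractional SDEs whose drift may anticipate the noise, has $k$ Malliavin derivatives, and has space regularity $\gamma>1-\min\{k,\frac1{2H}\}$.
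\end{abstract}

\noindent\textbf{Keywords:} regularization by noise, fractional Brownian motion, Malliavin calculus.\\
\textit{AMS Mathematics Subject Classification: 60H07, 60H10 (Primary); 60G22, 60H50 (Secondary)}

\section{Introduction}

The differential equation $\dot x_t=b(t,x_t)$ may have several solutions when $b$ is only H\"older continuous, as Peano's example $b(x)=\sqrt{|x|}$ shows. Zvonkin \cite{Zv} and Veretennikov \cite{Ve} found that noise removes this defect: the equation
\begin{equation}\label{eq:SDE}
X_t=x_0+\int_0^t b(r,X_r)\,dr+W_t,\qquad t\in[0,T],\quad x_0\in\real^d,
\end{equation}
is well posed if $b$ is bounded and $W$ is a Brownian motion. Davie \cite{Da} showed that uniqueness even holds path by path. The reason is that the average
\begin{equation}\label{eq:av}
x\mapsto\int_0^t f(r,W_r+x)\,dr
\end{equation}
is smoother than $f$, which the \textit{It\^o-Tanaka trick} \cite{FGP} makes visible by rewriting it with the heat semigroup.

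Let now $W$ be a fractional Brownian motion (fBm) of Hurst index $H$. For deterministic $f$, the average gains any number of derivatives less than $\frac1{2H}$, and \eqref{eq:SDE} is well posed for drifts of regularity $\gamma>1-\frac1{2H}$. This is due to Catellier and Gubinelli \cite{CG}; see \cite{Le,GGu,GGe} for time-dependent drifts and \cite{BLM} for integrable ones. Hess-Childs and Rowan \cite{HR} recently gave counter-examples below this threshold.

Less is known when the field depends on the noise, a question raised in \cite{FGP} in view of nonlinear transport equations. Some assumption is needed, since a field of the form $v(x-W_r)$ gains nothing. In the Brownian case, Duboscq and R\'eveillac \cite{DR} extended the trick to adapted Malliavin differentiable fields, and Zhao \cite{Zh} proved strong well-posedness for adapted H\"older drifts whose Malliavin derivative $D_ub$ is H\"older in space, uniformly in $u$. For the fBm, the main theorem of Coutin, Duboscq and R\'eveillac \cite{CDR} is an It\^o-Tanaka-Wentzell formula. It yields a gain of
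\begin{equation}\label{eq:CDR}
\alpha<\frac1H\Big(\frac12-\frac1p\Big)
\end{equation}
derivatives for adapted fields such that $f$ and $Df$ are $p$-integrable in all their variables. We know of no later improvement of this range, which gives no gain at all for $p=2$.

\medskip
In this paper we find the exact range. For $H\ne\frac12$, the gain $\alpha$ holds if and only if
\[
\alpha\le\min\Big\{1,\frac1{2H}\Big\}\qquad\text{or}\qquad\alpha<\frac1H\Big(\frac12-\frac1p\Big),
\]
whether or not the fields are adapted (Theorem \ref{thm:main}). For $H=\frac12$ the same is true except at the single point $p=2$, $\alpha=1$. In particular, for $H>\frac12$ one Malliavin derivative gives the full deterministic gain $\frac1{2H}$, for every $p\ge2$.

An informal computation explains the three exponents. Take $d=1$ and $f(r,x)=F_re^{i\lambda x}$ with $\lambda$ large. The phase $e^{i\lambda W_r}$ decorrelates in time $\delta=\lambda^{-1/H}$, so for $F=1$ the average has size $\delta^{1/2}=\lambda^{-1/(2H)}$. The choice $F_r=e^{-i\lambda W_r}$ destroys the cancellation, and its Malliavin derivative has size $\lambda$ in $L^2(du)$. The choice $F_r=\exp(-i\lambda\E[W_r|\F_{r-\delta}])$ destroys it too, and for small $H$ its derivative has size $\lambda^{(1/2-1/p)/H}$ in $L^p(du)$. To show that there is no other obstruction, we cut time into intervals and attach to each of them a Gaussian coordinate which translates $W$ on that interval and vanishes outside its neighbours. The average then becomes a Skorokhod integral, up to error terms, and Meyer's inequalities replace martingale inequalities.

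\medskip
The same tool applies to \eqref{eq:SDE} with an anticipating drift (Theorem \ref{thm:SDE}). The known ways of reaching the threshold $1-\frac1{2H}$, Girsanov's theorem in \cite{CG} and stochastic sewing in \cite{GGe}, both need a filtration. We prove instead that the averaging effect survives along every Picard iterate, and we compare an arbitrary solution with a high iterate on short intervals. To our knowledge, well-posedness in this range was not known for drifts which are general functionals of the whole path of the noise.

\medskip
Section \ref{sec:not} collects notation and classical inequalities. Theorem \ref{thm:main} is stated in Section \ref{sec:main}, Section \ref{sec:SDE} deals with SDEs, and Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main}.

\section{Notations and preliminaries}\label{sec:not}

\subsection{General notations}

We fix $T>0$, $d\ge1$ and $H\in(0,1)$. Space derivatives are written $\nabla_j$, the heat semigroup is $P_\tau=e^{\tau\Delta/2}$, and $W^{m,p}=(1-\Delta)^{-m/2}L^p(\real^d)$. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$, and $(\mathbf u_j)$ is the canonical basis of $\real^d$.

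Let $\mathcal C_1=\{|\eta|\le2\}$ and $\mathcal C_\lambda=\{\lambda/2\le|\eta|\le2\lambda\}$ for $\lambda\ge2$. We denote by $(\Pi_l)_{l\ge0}$ the Littlewood-Paley projections, so that $\Pi_lh$ has spectrum in $\mathcal C_{2^l}$. On functions with spectrum in $\mathcal C_\lambda$, the operators
\begin{equation}\label{eq:Bern}
\mathrm{Id},\quad\lambda^{-1}\nabla\qquad\text{and, if }\lambda\ge2,\qquad\lambda\nabla\Delta^{-1},\quad e^{c\tau\lambda^2}P_\tau
\end{equation}
are convolutions with Schwartz kernels bounded in $L^1$, uniformly in $\lambda$ and $\tau$, for some $c>0$ \cite[Section 2.1]{BCD}. For $1<p<\infty$, the norm of $h$ in $W^{m,p}$ is equivalent to that of $(\sum_l4^{lm}|\Pi_lh|^2)^{1/2}$ in $L^p$ \cite{Tr}.

\subsection{The fractional Brownian motion}

Let $(B(u))_{u\le T}$ be a two-sided Brownian motion in $\real^d$, let $\F_t$ be generated by its increments before $t$, and write $\E_t=\E[\,\cdot\,|\F_t]$. For an interval $J$, the $\sigma$-field $\F^J$ is generated by the increments of $B$ outside $J$. We set
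\[
W_r=\int_{-\infty}^r\big[(r-u)^{H-1/2}-(-u)^{H-1/2}\mathbf 1_{u<0}\big]dB(u)
\]
and, for $0\le s\le r$,
\[
W^1(s,r)=\int_s^r(r-u)^{H-1/2}dB(u),\qquad W^2(s,r)=W_r-W^1(s,r)=\E_sW_r .
\]
The vector $W^1(s,r)$ is independent of $\F_s$, with covariance $\tau(r-s)\mathrm{Id}$, where $\tau(v)=v^{2H}/(2H)$.

\subsection{Malliavin-Sobolev spaces}

Let $\HH=L^2([0,T];\real^d)$. We denote by $D$ the Malliavin derivative with respect to $B|_{[0,T]}$, the past $\F_0$ being a parameter, and by $\D^{k,p}$ the usual spaces \cite{Nu}. For $e\in\HH$ we write $D_eF=\langle DF,e\rangle_\HH$. Note that $D_eW_r=\int_0^r(r-u)^{H-1/2}e(u)du$ is deterministic.

\begin{defi}\label{def:spaces}
A cylindrical field has the form $F(x)=\varphi(B(t_1),\dots,B(t_n),x)$, with $t_i\le T$ and $\varphi$ in the Schwartz class. For $m\in\real$ and $2\le p<\infty$, $\D^{1,m,p}$ is the completion of these fields for the norm
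\[
\|F\|^p_{\D^{1,m,p}}=\E\|F\|^p_{W^{m,p}}+\int_0^T\E\|D_uF\|^p_{W^{m,p}}\,du .
\]
We set $\D^{1,m,p}_p=L^p([0,T];\D^{1,m,p})$ and call $\mathcal S$ the dense subspace of step functions with cylindrical values. A field $f$ is adapted if $f(r,\cdot)$ is $\F_r$-measurable for all $r$.
\end{defi}

These are the spaces of \cite{CDR}, except that we allow negative times $t_i$, so that functionals of $W$ are admitted. Our positive results thus cover the spaces of \cite{CDR}. Our optimality statements refer to the spaces just defined.

\subsection{Three classical inequalities}

Let $2\le p<\infty$. \emph{Poincar\'e's inequality} \cite{Pi} states that $\|F-\E F\|_p\le C_p\|\,|DF|\,\|_p$ on any Gaussian space. We shall apply it conditionally on some of the coordinates.

\emph{Meyer's inequalities} \cite[Proposition 1.5.7]{Nu} state that $D$ and its adjoint map $\D^{s,p}$ to $\D^{s-1,p}$ for all real $s$, with dimension-free bounds. In particular, let $(\xi_a)$ be independent standard Gaussian variables, $\partial_a=\partial/\partial\xi_a$ and $\partial_a^*=\xi_a-\partial_a$. Then, by Minkowski's inequality,
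\begin{equation}\label{eq:Meyer}
\Big\|\sum_a\partial_a^*U_a\Big\|_p^2\le C_p\sum_a\Big(\|U_a\|_p^2+\Big\|\Big(\sum_b|\partial_bU_a|^2\Big)^{1/2}\Big\|_p^2\Big).
\end{equation}

Finally, the dual form of \emph{Doob's inequality} says that, for any measurable process $Z\ge0$ and $1\le q<\infty$,
\begin{equation}\label{eq:Doob}
\Big\|\int_0^T\E_uZ_u\,du\Big\|_q\le q\,\Big\|\int_0^TZ_u\,du\Big\|_q .
\end{equation}

\section{Main result}\label{sec:main}

\begin{assumption}\label{as:main}
We have $(H,p,\alpha)\ne(\frac12,2,1)$, and
\[
\alpha\le\min\Big\{1,\frac1{2H}\Big\}\qquad\text{or}\qquad\alpha<\frac1H\Big(\frac12-\frac1p\Big).
\]
\end{assumption}

\begin{notations}
For an interval $I\subset[0,T]$ we set $\A_If(x)=\int_If(r,W_r+x)\,dr$. For $f\in\mathcal S$ let $f^a(r,u,x)=\E_uf(r,x)$ and $g(r,u,x)=\E_uD_uf(r,x)$. For $J=[s,t]$ let
\begin{align*}
\J^1_Jf(x)&=\int_s^tP_{\tau(r-s)}f^a(r,s,W^2(s,r)+x)\,dr,\\
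\J^2_Jf(x)&=\int_s^t\int_u^t(r-u)^{H-1/2}\,\nabla P_{\tau(r-u)}f^a(r,u,W^2(u,r)+x)\,dr\cdot dB(u),\\
\J^3_Jf(x)&=\int_s^t\int_u^t(r-u)^{H-1/2}\,\mathrm{div}\,P_{\tau(r-u)}g(r,u,W^2(u,r)+x)\,dr\,du,\\
\J^4_Jf(x)&=\int_s^t\int_u^tP_{\tau(r-u)}g(r,u,W^2(u,r)+x)\,dr\cdot dB(u).
\end{align*}
\end{notations}

\begin{theorem}\label{thm:main}
Let $H\in(0,1)$, $2\le p<\infty$ and $m,\alpha\in\real$.
\begin{itemize}
\item[(i)] Under Assumption \ref{as:main}, every $f\in\mathcal S$, adapted or not, satisfies
\begin{equation}\label{eq:main}
\sup_{t\le T}\|\A_{[0,t]}f\|_{L^p(\Omega;W^{m,p})}\le C\|f\|_{\D_p^{1,m-\alpha,p}},
\end{equation}
and the same bound holds for $\J^1,\dots,\J^4$. These five operators therefore extend to $\D_p^{1,m-\alpha,p}$. For every adapted $f$ in that space,
\begin{equation}\label{eq:formula}
\A_{[0,t]}f=\J^1_{[0,t]}f+\J^2_{[0,t]}f+\J^3_{[0,t]}f+\J^4_{[0,t]}f\quad\text{in }L^\infty([0,T];L^p(\Omega;W^{m,p})).
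\end{equation}
\item[(ii)] If Assumption \ref{as:main} fails, then \eqref{eq:main} fails, even among the adapted fields of $\bigcap_{m'}\D^{1,m',p}_p$.
\end{itemize}
\end{theorem}

\begin{remark}
Under \eqref{eq:CDR}, Formula \eqref{eq:formula} is \cite[Theorem 1]{CDR}. The first and last terms are printed differently there, which we take for misprints: when $f$ does not depend on $x$, the formula must reduce to that of Clark and Ocone. We derive it again below. Outside \eqref{eq:CDR}, the term $\J^3$ is defined by continuity, and we do not claim that its integral converges absolutely.
\end{remark}

The following inequality is the main tool, both here and for SDEs. We call a field $F$, of class $C^1$ in $x$, \emph{regular} if $\A_IF(x)\in\D^{1,p}$ for all $I,x,p$, with the chain rule $D_e\A_IF=\A_I(\nabla F\cdot D_eW+D_eF)$.

\begin{prop}\label{prop:split}
Let $J\subset[0,T]$ be cut into $M\ge2$ intervals $I$ of length $\delta$. There is a set $\mathcal E$ of at most $dM$ elements of $\HH$ such that
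\begin{equation}\label{eq:E}
|e|_\HH\le1,\qquad\sup_{r\le T}|D_eW_r|\le\delta^H,\qquad\|e\|_{L^q}\le C\delta^{1/q-1/2}\qquad(e\in\mathcal E,\ 1\le q\le2),
\end{equation}
and such that, for $2\le p<\infty$ and every regular field $F$, at every point $x$,
\begin{equation}\label{eq:split}
\|\A_J\nabla F\|_p\le C_0\Big(\sum_I\|\A_I\nabla F\|_p^2\Big)^{1/2}+C_0\,\delta^{-H}\sum_I\Big(\|\A_IF\|_p+\sum_{e\in\mathcal E}\|\A_ID_eF\|_p\Big).
\end{equation}
The constant $C_0$ depends only on $H,d,p$, and not on $M$.
\end{prop}

Both results are proved in Section \ref{sec:proof}, which does not use Section \ref{sec:SDE}.

\section{Application to fractional SDEs}\label{sec:SDE}

\subsection{Main result}

Let $b$ be a measurable map from $[0,T]\times\Omega$ to the $\real^d$-valued tempered distributions. For $\Lambda\in\{2,4,8,\dots\}$ we set
\[
b_l=\Pi_lb,\qquad b^\Lambda=\sum_{2^l\le\Lambda}b_l,\qquad A^\Lambda_t=\A_{[0,t]}b^\Lambda .
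\]
As in \cite{CG,CDR}, we put $Y=X-W$ and $A=\lim_\Lambda A^\Lambda$, and we read \eqref{eq:SDE} as the Young equation
\begin{equation}\label{eq:YDE}
Y_t=x_0+\int_0^tA_{dr}(Y_r).
\end{equation}

\begin{assumption}\label{as:SDE}
There are $\gamma\in\real$ and an integer $k\ge1$ such that
\begin{equation}\label{eq:Hk}
\sup_{l,r,x}2^{l\gamma}\|b_l(r,x)\|_{\D^{k,p}}<\infty\qquad\text{for all }p<\infty,
\end{equation}
and one of the following conditions holds:
\begin{itemize}
\item[(i)] $\gamma>1-\min\{k,\frac1{2H}\}$;
\item[(ii)] $b$ is adapted and, for some $\rho\in[2,\infty]$, we have $\gamma>1-\frac1H(\frac12-\frac1\rho)$ and
\begin{equation}\label{eq:Hrho}
\sup_{l,r,x}2^{l\gamma}\big\|\,\|Db_l(r,x)\|_{L^\rho([0,T])}\big\|_p<\infty\qquad\text{for all }p<\infty .
\end{equation}
\end{itemize}
\end{assumption}

For $0<\gamma<1$, Condition \eqref{eq:Hk} says that $x\mapsto b(r,x)\in\D^{k,p}$ is bounded and $\gamma$-H\"older, uniformly in $r$. If $H\le\frac12$, case (i) thus covers $b(r,x)=\bar b(r,x,W_r,W_{T-r})$ as soon as $\bar b$ and its gradient in the last two variables are bounded and uniformly H\"older in $x$, with any exponent.

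\begin{theorem}\label{thm:SDE}
Under Assumption \ref{as:SDE}, there is $\beta>\frac12$ such that the following holds almost surely. The fields $A^\Lambda$ converge in $C^\beta([0,T];C^1_{\rm loc})$. For every $x_0\in\real^d$, Equation \eqref{eq:YDE} has exactly one solution $Y$ in $C^{1/2}([0,T];\real^d)$. This solution belongs to $C^\beta$, is locally Lipschitz in $x_0$, and is the uniform limit of the solutions with drift $b^\Lambda$. In particular it is adapted if $b$ is.
\end{theorem}

If $\gamma>0$, then almost surely $b^\Lambda\to b$ in $L^q([0,T];C_{\rm loc})$ for all finite $q$. The solutions of \eqref{eq:YDE} then correspond exactly to the continuous solutions of \eqref{eq:SDE}, and the theorem gives path-by-path uniqueness in Davie's sense.

\begin{prop}\label{prop:sharp}
In each of the following cases there is a bounded, continuous, adapted drift $b$ such that \eqref{eq:SDE} has almost surely several solutions starting from $0$.
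\begin{itemize}
\item[(a)] $\gamma<1-k$, and $b$ satisfies \eqref{eq:Hk}.
\item[(b)] $\gamma<1-\max\{1,\frac1H(\frac12-\frac1\rho)\}$, and $b$ satisfies \eqref{eq:Hk} with $k=1$, as well as \eqref{eq:Hrho}.
\end{itemize}
\end{prop}

\begin{remark}
The remaining threshold is treated in \cite{HR}. For $d=2$ and $\gamma<1-\frac1{2H}$, that paper constructs drifts independent of the noise for which uniqueness fails when $H\ge\frac12$, and for which arbitrarily close trajectories separate instantly when $H<\frac12$. We do not decide the cases of equality in Assumption \ref{as:SDE}. Also, the SDE results of \cite{CDR,Zh} need only finitely many moments, and \cite{CDR} allows drifts unbounded in time, so Theorem \ref{thm:SDE} does not formally contain them. Both require adaptedness and a bound on $D_ub$ which is uniform in $u$, and \cite{CDR} also requires a product structure for $Db$. Case (i) needs none of these.
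\end{remark}

\subsection{Young integrals and moment bounds}

For a field $G$ write $G_{u,v}=G_v-G_u$ and $\|G\|_{\beta,R}=\sup_{u<v}(v-u)^{-\beta}\|G_{u,v}\|_{C^1(\{|x|\le R\})}$. Let $[Z]_{\beta;J}$ be the H\"older seminorm of a path $Z$ on $J$. We recall from \cite{CG} that if $\beta+\beta'>1$ and $|Z|\le R$, the Riemann sums $\sum G_{u,v}(Z_u)$ converge, and
\begin{equation}\label{eq:Y1}
\Big|\int_u^vG_{dr}(Z_r)-G_{u,v}(Z_u)\Big|\le C\|G\|_{\beta,R}\,[Z]_{\beta';[u,v]}\,(v-u)^{\beta+\beta'} .
\end{equation}
The integral equals $\int_u^v\partial_rG_r(Z_r)dr$ if $\partial_rG\in L^1([0,T];C^1_{\rm loc})$. If $\beta>\frac12$ and $G_r(0)=0$ for all $r$, then \eqref{eq:Y1} gives, on $J=[s,t]$,
\begin{equation}\label{eq:Y2}
\Big[\int_s^\cdot G_{dr}(Z_r)\Big]_{\beta;J}\le C\|G\|_{\beta,R}\big(|Z_s|+|J|^\beta[Z]_{\beta;J}\big).
\end{equation}

We use a moment version of the stochastic domination of \cite{EKY}. Given random variables $X$ and numbers $a>0$, depending on $\Lambda$ and on other parameters, we write $X\prec a$ if $\|X\|_p\le C_{p,\eps}\Lambda^\eps a$ for all $p<\infty$ and $\eps>0$, uniformly in these parameters. The letter $K$ denotes exponents which do not depend on $\Lambda$.

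\begin{lemma}\label{lem:prec}
\begin{itemize}
\item[(a)] Let $G$ be a $C^1$ random function on $\real^\ell$ with $G(\vartheta)\prec a$ and $\nabla G(\vartheta)\prec\Lambda^Ka$, uniformly in $\vartheta$. Let $\vartheta_0\in\real^\ell$. Then $\sup_{|\vartheta-\vartheta_0|\le\Lambda^K}|G(\vartheta)|\prec a$, and $G(\Theta)\prec a$ for every random $\Theta$ with $\Theta-\vartheta_0\prec\Lambda^K$.
\item[(b)] Let $\beta>\frac12$. On an interval of length $h$, let $X$ be absolutely continuous and $Z$ continuous, with $X_{u,v}\prec a(\frac{v-u}h)^\beta$, $Z_{u,v}\prec a'(\frac{v-u}h)^\beta$ and $Z_u\prec a'$. Then $\int_u^vZ\,dX\prec aa'(\frac{v-u}h)^\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $q>\ell$. On a cube $Q$ of side $\Lambda^{-K}$, Morrey's inequality gives $\|\sup_Q|G|\|_q\le C\Lambda^\eps a$. Summing $q$-th powers over a tiling, we get
\[
\Big\|\sup_\vartheta\,(1+|\vartheta-\vartheta_0|)^{-(\ell+1)/q}|G(\vartheta)|\Big\|_q\le C\Lambda^{\eps+K\ell/q}a .
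\]
Both claims follow by H\"older's inequality, since $q$ is arbitrarily large.

(b) By H\"older's inequality, the Riemann sums on $[u,v]$ with $2^n$ and $2^{n+1}$ equal steps differ in $L^p$ by at most $C\Lambda^\eps aa'2^{n(1-2\beta)}(\frac{v-u}h)^{2\beta}$. Sum over $n$ and add $Z_uX_{u,v}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:SDE}}

Put $\theta=\frac12-\frac1\rho$. If $\theta\le H$, case (ii) of Assumption \ref{as:SDE} is contained in case (i), so in case (ii) we suppose $\theta>H$. We fix $\alpha>1-\gamma$ such that $0<\alpha<\min\{k,\frac1{2H}\}$ in case (i), and $1<\alpha<\theta/H$ in case (ii). We set
\[
\beta_0=1-H\alpha>\tfrac12,\qquad\nu=\gamma+\alpha-1>0 .
\]
For $s\in[0,T]$ and $\mathbf y=(y_0,\dots,y_n)\in(\real^d)^{n+1}$, define the Picard iterates $\phi^i=\phi^i(s,\mathbf y)$ by
\[
\phi^0_t=y_0,\qquad\phi^{i}_t=y_{i}+\int_s^tb^\Lambda(r,W_r+\phi^{i-1}_r)\,dr\qquad(s\le t\le T,\ 1\le i\le n).
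\]
For $I\subset[s,T]$ write $\A^n_If=\int_If(r,W_r+\phi^n_r)\,dr$.

\begin{prop}\label{prop:picard}
For each $n$ we have $\A^n_Ib_l\prec2^{-l(1+\nu)}|I|^{\beta_0}$, uniformly in $s$, $\mathbf y$, $I\subset[s,T]$ and $2^l\le\Lambda$.
\end{prop}

\begin{proof}
Let $\lambda\le\Lambda$ be a power of $2$. We say that $f$ is of \emph{type} $(i,\lambda)$ if $f(r,\cdot)$ has spectrum in $\mathcal C_\lambda$ and $\sup_{r,x}\|f(r,x)\|_{\D^{i,p}}\le C_p$ for all $p$. All bounds below depend on $f$ only through the constants $C_p$. By \eqref{eq:Bern}, the operators $\lambda^{-1}\nabla$ and, for $\lambda\ge2$, $\lambda\nabla\Delta^{-1}$ preserve the type. If $|e|_\HH\le1$, then $D_e$ lowers $i$ by one.

Lemma \ref{lem:prec}(a) and induction on $n$ give the crude bounds
\begin{equation}\label{eq:crude}
\phi^n_r-y_n\prec\Lambda^K,\qquad\nabla_{\mathbf y}\phi^n_r\prec\Lambda^K,\qquad\A^n_If\prec|I|,\qquad\nabla_{\mathbf y}\A^n_If\prec\Lambda^K|I|
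\end{equation}
for $f$ of type $(0,\lambda)$. Moreover $f(r,X)=\int\chi(X-z)f(r,z)dz$ for a Schwartz function $\chi$. By the product rule, the chain rule therefore holds for $f(r,X)$ when $f$ is of type $(1,\lambda)$ and $X\in\bigcap_p\D^{1,p}$. Hence $\phi^n_r\in\bigcap_p\D^{1,p}$, and the field $f(r,x+\phi^n_r)$ is regular.

In case (i) we set $\eta=\min\{\beta_0,1-H\}$ and prove two statements together.
\begin{itemize}
\item[$(\mathrm P_n)$] If $f$ is of type $(i,\lambda)$, $0\le i\le k$, then $\A^n_If\prec|I|(\lambda|I|^H)^{-a}$ for $0\le a\le\min\{i,\alpha\}$.
\item[$(\mathrm Q_n)$] Let $J=[s,s+h]$, where $s$ is the starting time of the iterates. If $|e|_\HH\le1$ and $|D_eW|\le h^H$ on $J$, then $D_e\phi^n_{u,v}\prec h^{H+\eta}(\frac{v-u}h)^{\beta_0}$ for $[u,v]\subset J$.
\end{itemize}
Statement $(\mathrm Q_0)$ is trivial, and $(\mathrm P_n)$ for $f=2^{l\gamma}b_l$ and $a=\alpha$ is the proposition. Note that $D_e\phi^n_s=0$.

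\medskip\noindent\textbf{Step 1: $(\mathrm P_n)$ and $(\mathrm Q_n)$ imply $(\mathrm Q_{n+1})$.} By the chain rule,
\[
D_e\phi^{n+1}_{u,v}=\A^n_{[u,v]}(D_eb^\Lambda)+\A^n_{[u,v]}(\nabla b^\Lambda D_eW)+\int_u^v\nabla b^\Lambda(r,W_r+\phi^n_r)\,D_e\phi^n_r\,dr .
\]
The field $2^{l\gamma}D_eb_l$ is of type $(k-1,2^l)$. We apply $(\mathrm P_n)$ with $a=(\alpha-1)_+$ and sum over $l$, which is possible as $\gamma+a>0$. The first term is then $\prec(v-u)^{1-Ha}$, and $1-Ha=H+\eta\ge\beta_0$.

The field $2^{l(\gamma-1)}h^{-H}\mathbf 1_J\nabla b_lD_eW$ is of type $(k,2^l)$. By $(\mathrm P_n)$ with $a=\alpha$, and since $\nu>0$, the second term is $\prec h^H(v-u)^{\beta_0}$. In the same way $\A^n_{[u,v]}\nabla b^\Lambda\prec(v-u)^{\beta_0}$. By $(\mathrm Q_n)$ and Lemma \ref{lem:prec}(b), the third term is thus $\prec h^{H+\eta}(v-u)^{\beta_0}$. Each of the three bounds is at most $Ch^{H+\eta}(\frac{v-u}h)^{\beta_0}$.

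\medskip\noindent\textbf{Step 2: $(\mathrm Q_n)$ implies $(\mathrm P_n)$.} We argue by induction on $i$. The case $i=0$ is \eqref{eq:crude}. For $i\ge1$ it suffices, again by \eqref{eq:crude}, to treat $a=\min\{i,\alpha\}$. Fix $\kappa>0$ and put
\[
\mu(h)=h(\lambda h^H)^{-a},\qquad M=\lceil\Lambda^\kappa\rceil,\qquad h_*=M^{-3/\eta}.
\]
Let $\mathrm R(h_0)$ be the statement that $\A^n_Jf\prec M^2\mu(|J|)$ for all $f$ of type $(i,\lambda)$, all $s,\mathbf y$ and all $J\subset[s,T]$ with $|J|\le h_0$. This bound follows from \eqref{eq:crude} if $\lambda=1$ or $\lambda|J|^H\le1$. In particular $\mathrm R(\Lambda^{-1/H})$ holds. We claim that
\begin{equation}\label{eq:claim}
\mathrm R(h_0)\ \Longrightarrow\ \mathrm R(\min\{Mh_0,h_*\}).
\end{equation}

Let $h=|J|\le\min\{Mh_0,h_*\}$, with $\lambda\ge2$ and $\lambda h^H\ge1$. We may assume that $s$ is the left end $u$ of $J$. Indeed, after time $u$ the iterates started from $(s,\mathbf y)$ coincide with those started from $(u,(\phi^0_u,\dots,\phi^n_u))$, and by \eqref{eq:crude} and Lemma \ref{lem:prec}(a) this random value may be substituted for $\mathbf y$.

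Write $f=\lambda^{-1}\sum_j\nabla_jF_j$, where $F_j=\lambda\nabla_j\Delta^{-1}f$ is of type $(i,\lambda)$. We apply Proposition \ref{prop:split}, with $\delta=h/M$ and $x=0$, to each field $\lambda^{-1}F_j(r,x+\phi^n_r)$. This bounds $\|\A^n_Jf\|_p$ by $C\sum_j(T_1+T_2+T_3)$, where
\begin{align*}
T_1&=\Big(\sum_I\|\A^n_I(\lambda^{-1}\nabla F_j)\|_p^2\Big)^{1/2},\\
T_2&=\frac1{\lambda\delta^H}\sum_I\Big(\|\A^n_IF_j\|_p+\sum_{e\in\mathcal E}\|\A^n_ID_eF_j\|_p\Big),\\
T_3&=\delta^{-H}\sum_I\sum_{e\in\mathcal E}\Big\|\int_I\lambda^{-1}\nabla F_j(r,W_r+\phi^n_r)\cdot D_e\phi^n_r\,dr\Big\|_p .
\end{align*}
In the next three bounds we omit a factor $C\Lambda^\eps$. By $\mathrm R(h_0)$ and $Ha<\frac12$,
\[
T_1\le M^{1/2}M^2\mu(\delta)=M^{Ha-1/2}M^2\mu(h)\le M^2\mu(h).
\]
The induction hypothesis on $i$, with the exponent $(a-1)_+$, gives
\[
T_2\le M^2\delta\,(\lambda\delta^H)^{-\max\{a,1\}}\le M^2h\,(\lambda h^H)^{-\max\{a,1\}}\le M^2\mu(h),
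\]
because $H\max\{a,1\}<1$. For $T_3$ we use Lemma \ref{lem:prec}(b) on each $I$, with exponent $\beta_0$. Its hypotheses follow from $\mathrm R(h_0)$, as $1-Ha\ge\beta_0$, and from $(\mathrm Q_n)$, which applies by \eqref{eq:E}. Since $h\le h_*$, we get
\[
T_3\le\delta^{-H}M^2\cdot M^2\mu(\delta)\,h^{H+\eta}\le M^3h^\eta\cdot M^2\mu(h)\le M^2\mu(h).
\]
This proves \eqref{eq:claim}.

We reach $\mathrm R(h_*)$ after $\lceil1/(\kappa H)\rceil$ uses of \eqref{eq:claim}, a number which does not depend on $\Lambda$. Cutting an arbitrary $J$ into at most $\lceil T/h_*\rceil$ pieces gives $\A^n_Jf\prec M^{2+3/\eta}\mu(|J|)$. As $\kappa$ is arbitrary, $(\mathrm P_n)$ follows, and case (i) is proved.

\medskip\noindent\textbf{Step 3: case (ii).} Here we freeze the coefficients and use martingale differences, in the spirit of \cite{Da,Le,GGe}. Let $\lambda=2^l$ and $f=2^{l\gamma}b_l$. We prove by induction on $n$ that
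\begin{equation}\label{eq:ad}
\phi^n_{u,v}\prec(v-u)^{\beta_0+H}\qquad\text{and}\qquad\A^n_If\prec|I|(1+\lambda|I|^H)^{-\alpha}.
\end{equation}
The first bound is trivial for $n=0$. At rank $n+1$ it follows from the second at rank $n$, by lowering the exponent $\alpha$ to $\alpha-1$ and summing over $l$. It remains to deduce the second bound from the first.

Let $I=[u,v]$ and $\delta=\Lambda^\kappa\lambda^{-1/H}$. If $l=0$ or $|I|\le\delta$, then \eqref{eq:crude} gives the bound up to a factor $\Lambda^\kappa$. Otherwise set $\bar f(r,\cdot)=\E_{r-\delta}f(r,\cdot)$ and $U_r=\bar f(r,W_r+\phi^n_{r-\delta})$ for $r\in[u+\delta,v]$. Poincar\'e's inequality on $[r-\delta,r]$, H\"older's inequality and \eqref{eq:Hrho} give $(f-\bar f)(r,x)\prec\delta^\theta$. By \eqref{eq:Bern} and Lemma \ref{lem:prec}(a), we have $U_r\prec1$ and
\begin{gather*}
f(r,W_r+\phi^n_r)-U_r\prec\delta^\theta+\lambda\delta^{\beta_0+H}\le C\Lambda^\kappa\delta^\theta,\\
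\E_{r-\delta}U_r=P_{\tau(\delta)}\bar f\big(r,W^2(r-\delta,r)+\phi^n_{r-\delta}\big)\prec\exp(-c\Lambda^{2\kappa H}).
\end{gather*}
Along each arithmetic progression of step $\delta$, the variables $U_r-\E_{r-\delta}U_r$ are martingale differences. By Burkholder's inequality, their integral over $[u+\delta,v]$ is $\prec(\delta|I|)^{1/2}$. Since $H\alpha<\theta\le\frac12$,
\[
\A^n_If\prec\delta+\Lambda^\kappa|I|\delta^\theta+|I|e^{-c\Lambda^{2\kappa H}}+(\delta|I|)^{1/2}\le C\Lambda^\kappa|I|\Big(\frac\delta{|I|}\Big)^{H\alpha}\le C\Lambda^{2\kappa}|I|(\lambda|I|^H)^{-\alpha}.
\]
As $\kappa$ is arbitrary, \eqref{eq:ad} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SDE}]
\textbf{Step 1: almost sure bounds.} Fix $\beta\in(\frac12,\beta_0)$ and write $\phi^n(s,y)$ for $\phi^n(s,(y,\dots,y))$. Almost surely, for all $n$ and $\eps>0$ there is $C=C(\omega,n,\eps)$ such that
\begin{equation}\label{eq:as}
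\Big|\int_u^v\nabla^qb_l(r,W_r+\phi^n_r(s,y)+z)\,dr\Big|\le C\Lambda^\eps\,2^{l(q-1-\nu)}(v-u)^\beta
\end{equation}
for all $\Lambda$, $2^l\le\Lambda$, $q\le2$, $|y|,|z|\le\Lambda$, $s\in T\Lambda^{-1}\mathbb N$ and $s\le u\le v\le T$. Indeed, adding $z$ amounts to changing $y_n$. Proposition \ref{prop:picard} and \eqref{eq:Bern} therefore bound the integral in the sense of $\prec$, with exponent $\beta_0$. Lemma \ref{lem:prec}(a) gives the supremum over $(y,z)$, and Kolmogorov's criterion the supremum over $(u,v)$. There are $O(\Lambda^2)$ pairs $(s,l)$, so Markov's inequality and the Borel-Cantelli lemma give \eqref{eq:as}. Also, almost surely, $b_l\in L^q([0,T];C^2_{\rm loc})$ for all $l$ and all finite $q$, by Sobolev's embedding. From now on $\omega$ is fixed.

Take $n=0$, $y=0$ and $\Lambda$ of order $2^lR$ in \eqref{eq:as}, and sum over $l$. We find that $A$ exists and that, for $R\ge1$ and $\eps\le\nu/2$,
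\begin{equation}\label{eq:A}
\|A^\Lambda\|_{\beta,R}\le CR^\eps,\qquad\|A-A^\Lambda\|_{\beta,R}\le CR^\eps\Lambda^{-\nu/2}.
\end{equation}

\noindent\textbf{Step 2: existence.} Let $Y^\Lambda$ solve the ordinary differential equation with field $b^\Lambda(r,W_r+\cdot)$. As long as $|Y^\Lambda|\le R$, the bounds \eqref{eq:Y1} and \eqref{eq:A} give
\begin{equation}\label{eq:apriori}
[Y^\Lambda]_{\beta;J}\le CR^\eps\big(1+|J|^\beta[Y^\Lambda]_{\beta;J}\big).
\end{equation}
So $Y^\Lambda$ moves by at most $1$ on intervals of length $(2CR^\eps)^{-1/\beta}$, and by at most $C'R^{\eps/\beta}$ in total. If $\eps<\frac12$ and $R$ is large in terms of $|x_0|$, it never leaves the ball. Hence $(Y^\Lambda)$ is bounded in $C^\beta$. By \eqref{eq:Y1}, every uniform limit point $Y$ satisfies $|Y_{u,v}-A_{u,v}(Y_u)|\le C(v-u)^{2\beta}$, and so solves \eqref{eq:YDE}. Conversely, any solution in $C^{1/2}$ lies in $C^\beta$ by \eqref{eq:Y1}. It then satisfies \eqref{eq:apriori}, and hence the same bounds.

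\medskip\noindent\textbf{Step 3: averaging along a solution.} Let $Y$ be any solution with $|Y|\le R$. Constants may now depend on $R$. By \eqref{eq:Y1} and \eqref{eq:A},
\begin{equation}\label{eq:approx}
\Big[Y-\int_0^\cdot b^\Lambda(r,W_r+Y_r)\,dr\Big]_{\beta;[0,T]}\le C\Lambda^{-\nu/2}.
\end{equation}
We claim that, for all $l$, all $u\le v$ and $|z|\le2R$,
\begin{equation}\label{eq:alongY}
\Big|\int_u^v\nabla b_l(r,W_r+Y_r+z)\,dr\Big|\le C2^{-l\nu/2}(v-u)^\beta .
\end{equation}
For bounded $l$ this follows from \eqref{eq:Y1} and \eqref{eq:as} with $n=0$, so let $l$ be large. Fix an integer $Q\ge\max\{2/\nu,\nu\}$ and put
\[
\Lambda=2^{Ql},\qquad\kappa=\frac\nu{4Q},\qquad\eps=\frac\kappa4,\qquad n=8Q .
\]
Cut $[0,T]$ into equal intervals, whose number is a power of $2$ between $\Lambda^\kappa$ and $2\Lambda^\kappa$. On one of them, $J=[s,t]$, let $\phi^i=\phi^i(s,Y_s)$ and $z_i=[Y-\phi^i]_{\beta;J}$. Then $z_0\le C$. We apply \eqref{eq:Y2} to the path $Y-\phi^i$, which vanishes at $s$, and to the field
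\[
G_v(z)=\int_s^v\big[b^\Lambda(r,W_r+\phi^i_r+z)-b^\Lambda(r,W_r+\phi^i_r)\big]dr,
\]
for which \eqref{eq:as} gives $\|G\|_{\beta,\Lambda}\le C\Lambda^\eps$. Together with \eqref{eq:approx}, this yields inductively, for $i<n$ and $l$ large,
\[
z_{i+1}\le C\Lambda^{\eps-\kappa\beta}z_i+C\Lambda^{-\nu/2}\le\Lambda^{-\kappa/4}z_i+C\Lambda^{-\nu/2}.
\]
In particular the $z_i$ stay bounded, so that $|Y-\phi^i|\le\Lambda$ as required, and $z_n\le C\Lambda^{-\nu/2}\le C2^{-l}$.

Now write $Y=\phi^n+(Y-\phi^n)$ and use \eqref{eq:Y1}, together with \eqref{eq:as} for $q=1,2$. For $[u,v]\subset J$, the left side of \eqref{eq:alongY} is at most $C\Lambda^\eps2^{-l\nu}(1+2^lz_n)(v-u)^\beta$. Summing over the intervals $J$ costs a factor $2\Lambda^\kappa$. Since $\Lambda^{\kappa+\eps}\le2^{l\nu/2}$, we obtain \eqref{eq:alongY}.

\medskip\noindent\textbf{Step 4: uniqueness.} We conclude by a comparison argument, as in \cite{CG}. Let $Y'$ be a second solution bounded by $R$, with any initial value, and let $Z=Y'-Y$. By \eqref{eq:alongY}, the fields $\int_0^t[b^\Lambda(r,W_r+Y_r+z)-b^\Lambda(r,W_r+Y_r)]dr$ are bounded for $\|\cdot\|_{\beta,2R}$, uniformly in $\Lambda$. Apply \eqref{eq:Y2}, use \eqref{eq:approx} for $Y$ and $Y'$, and let $\Lambda\to\infty$. On every $J=[s,t]$ we obtain
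\[
[Z]_{\beta;J}\le C\big(|Z_s|+|J|^\beta[Z]_{\beta;J}\big).
\]
Iterating over intervals with $C|J|^\beta\le\frac12$ gives $\sup|Z|\le C'|Z_0|$. This proves uniqueness and the Lipschitz dependence. The whole sequence $Y^\Lambda$ therefore converges.
\end{proof}

\subsection{Proof of Proposition \ref{prop:sharp}}

For (a) we use the classical example (see \cite{CDR,Zh}). Choose $a\in(0,1)$ with $a\ge\gamma+k$, and let $v(x)=\min\{(x_1)_+,1\}^a\mathbf u_1$ and $b(r,x)=v(x-W_r)$. Then $|D^ib_l|\le C\|\nabla^i\Pi_lv\|_\infty\le C2^{l(i-a)}$, so \eqref{eq:Hk} holds. The equation is $\dot Y=v(Y)$, which has several solutions from $0$. If $\theta=\frac12-\frac1\rho<H$, then $DW_r$ is bounded in $L^\rho$, and the same example proves (b).

Let now $\theta\ge H$, so that $H\le\frac12$ and $\gamma<1-\theta/H\le0$. Choose $a<1$ close to $1$ and $\eps>0$ small, so that
\[
\gamma':=a-1+(1+\eps)(H-\theta-\eps)/H>\gamma .
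\]
Fix an integer $n>1-\gamma$. Let $\varphi$ be the $n$-th derivative of a nonnegative function of $C_c^\infty((1,2))$, normalized by $\int z^{-1-a}\varphi(z)dz=1$. With $\delta_s=s^{(1+\eps)/H}$, set
\[
b(r,x)=\mathbf u_1\int_0^1s^{a}\,\varphi\Big(\frac{x_1-W^2_1((r-\delta_s)_+,r)}s\Big)\frac{ds}s .
\]
This field is bounded, continuous and adapted. As $\varphi$ has $n$ vanishing moments, the functions $\Pi_l[\varphi(\cdot/s)]$ and $\Pi_l[\varphi'(\cdot/s)]$ are bounded by $C\min\{2^ls,(2^ls)^{-1}\}^n$. Moreover $\|DW^2((r-\delta)_+,r)\|_{L^\rho}\le C\delta^{H-\theta-\eps}$. Therefore
\[
|b_l|+\|Db_l\|_{L^\rho}\le C\int_0^1s^{\gamma'}\min\{2^ls,(2^ls)^{-1}\}^n\frac{ds}s\le C2^{-l\gamma},
\]
which gives \eqref{eq:Hk} with $k=1$ and \eqref{eq:Hrho}.

The field $W^1$ is $H$-H\"older in $L^2(\Omega)$ in both variables and vanishes on the diagonal. By Kolmogorov's criterion, almost surely $|W^1(u,r)|\le C(r-u)^{H'}$ for a fixed $H'\in(\frac H{1+\eps},H)$. Hence $\zeta(r,s)=s^{-1}W^1_1((r-\delta_s)_+,r)$ satisfies $\sup_s|\zeta(r,s)|\le Cr^{H'-H/(1+\eps)}$, which tends to $0$ with $r$. For $r$ below a positive random time we thus have $b(r,W_r)=0$ and, for $0<y<\frac12$,
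\[
b(r,W_r+y\mathbf u_1)\cdot\mathbf u_1=y^a\int_y^\infty z^{-1-a}\varphi\big(z+\zeta(r,y/z)\big)\,dz\ge\tfrac12y^a .
\]
So $Y=0$ is a solution for small times, while the maximal solution from $0$ is positive, by comparison with $\dot y=y^a/2$. Both extend to $[0,T]$ by Peano's theorem.\hfill$\square$

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The proof uses Lemmas \ref{lem:coord}, \ref{lem:orth} and \ref{lem:frozen}, which are placed at the end of the section together with the proof of Proposition \ref{prop:split}. All our operators commute with $(1-\Delta)^{1/2}$, so we take $m=\alpha$. We write $\|\cdot\|$ for the norm of $L^p(\Omega\times\real^d)$, which is invariant under random translations, and $\|\cdot\|_{(\alpha)}$ for that of $L^p(\Omega;W^{\alpha,p})$. By Minkowski's inequality, \eqref{eq:split} and Lemma \ref{lem:orth} also hold for $\|\cdot\|$. For $f\in\mathcal S$ we set
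\[
\theta=\frac12-\frac1p,\qquad N(r)=\|f(r)\|_{\D^{1,0,p}},\qquad\mathbf N=\|N\|_{L^2([0,T])}\le C\|f\|_{\D^{1,0,p}_p}.
\]
By H\"older's inequality and \eqref{eq:E},
\begin{equation}\label{eq:triv}
\|\A_If\|\le|I|^{1/2}\|N\|_{L^2(I)},\qquad\|\,|Df(r)|_\HH\|\le CN(r),\qquad\|D_ef(r)\|\le C\delta^\theta N(r)\quad(e\in\mathcal E).
\end{equation}
In particular \eqref{eq:main} holds for $\alpha\le0$. If it holds for one value of $\alpha$, it holds for all smaller ones. Steps 2 to 5 therefore prove it in the whole range of Assumption \ref{as:main}.

\medskip\noindent\textbf{Step 1: part (i) follows from \eqref{eq:main}.} Let $f\in\mathcal S$ and let $\hat f$ be its Fourier transform in $x$. For $u\le r$ consider the martingales
\[
m_u=\E_u\hat f(r,\eta),\qquad n_u=\E_ue^{i\eta\cdot W_r}=e^{i\eta\cdot W^2(u,r)-\tau(r-u)|\eta|^2/2}.
\]
The Clark-Ocone formula gives $dm_u=\hat g(r,u,\eta)\cdot dB(u)$, and $dn_u=i(r-u)^{H-1/2}n_u\,\eta\cdot dB(u)$. We expand $m_rn_r-m_sn_s$ by It\^o's product rule, invert the Fourier transform and integrate over $r\in J=[s,t]$. The stochastic Fubini theorem applies, since $\hat f$ and $\hat g$ are bounded by rapidly decreasing functions of $\eta$. With $f^{\rm ad}(r)=\E_rf(r)$, we get
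\begin{equation}\label{eq:id}
\A_Jf^{\rm ad}=\J^1_Jf+\J^2_Jf+\J^3_Jf+\J^4_Jf .
\end{equation}
Assumption \ref{as:main} implies $\alpha\le\frac1{2H}$, so Lemma \ref{lem:frozen} bounds $\J^1$ and $\J^2$. The inner integral in $\J^4$ equals $\E_u\A_{[u,t]}g(\cdot,u,\cdot)$, and $g(\cdot,u,\cdot)$ is $\F_u$-measurable. The Burkholder-Davis-Gundy (BDG) inequality and Lemma \ref{lem:frozen} thus give
\[
\|\J^4_Jf\|_{(\alpha)}^2\le C\int_J\int_J\|g(r,u,\cdot)\|^2dr\,du\le C\mathbf N^2 .
\]
The map $f\mapsto f^{\rm ad}$ is a contraction of $\D^{1,0,p}_p$, because $D_u\E_r=\mathbf 1_{u\le r}\E_rD_u$. Hence \eqref{eq:main} and \eqref{eq:id} bound $\J^3$, and \eqref{eq:id} extends by density. For adapted $f$ it is \eqref{eq:formula}.

\medskip\noindent\textbf{Step 2: the case $0<\alpha<\theta/H$.} Cut $[0,t]$ into $M\ge2$ intervals of length $\delta$, and use the notation of Lemmas \ref{lem:coord} and \ref{lem:orth}. Let $\mathcal I$ be a parity class. By \eqref{eq:chain} we have $D'_I\A_If=\A_ID'_If$, and $|D_I'f|\le|Df|_\HH$ by Lemma \ref{lem:coord}. So \eqref{eq:orth1} and \eqref{eq:triv} give
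\[
\Big\|\sum_{I\in\mathcal I}(\A_If-\E^I\A_If)\Big\|\le C\delta^{1/2}\mathbf N .
\]
By Poincar\'e's inequality in $\xi_I$ and \eqref{eq:triv}, $\|f(r)-\E^If(r)\|\le C\delta^\theta N(r)$. For $r\in I$, the vector $W_r-\sigma\xi_I$ does not depend on $\xi_I$, so
\[
\E^I\A_I(\E^If)(x)=\int_I(\E^IP_{\sigma^2}f)(r,W_r-\sigma\xi_I+x)\,dr .
\]
Adding the two classes and the first interval, we obtain
\begin{equation}\label{eq:onestep}
\|\A_{[0,t]}f\|\le C\delta^\theta\mathbf N+\int_0^t\|P_{\sigma^2}f(r)\|\,dr,\qquad\sigma=c_0\delta^H .
\end{equation}
Fix $\alpha'\in(\alpha,\theta/H)$ and let $\delta_l=2^{-l\alpha'/\theta}$. We claim that $\|\A_{[0,t]}\Pi_lf\|\le C2^{-l\alpha'}\mathbf N$. If $l=0$ or $t\le2\delta_l$, this follows from \eqref{eq:triv}. Otherwise we apply \eqref{eq:onestep} to $\Pi_lf$, with $\delta\in[\delta_l,2\delta_l]$. Then $2^l\sigma\ge c_02^{l(1-H\alpha'/\theta)}$, so by \eqref{eq:Bern} the last term decays faster than any power of $2^{-l}$. Summing the claim over $l$ gives \eqref{eq:main}.

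\medskip\noindent\textbf{Step 3: the case $H<\frac12$, $\alpha=1$.} Let $\mathcal P_n$ be the partition of $[0,t]$ into intervals of length $\delta_n=tM^{-n}$, and let $a_n^2=\sum_{J\in\mathcal P_n}\|\A_J\nabla f\|^2$. By \eqref{eq:split} and \eqref{eq:triv},
\begin{equation}\label{eq:rec}
a_n\le C_0a_{n+1}+C_M\,\delta_n^\varsigma\,\mathbf N,
\end{equation}
with $\varsigma=\frac12-H>0$. As $C_0$ does not depend on $M$, we can fix $M$ such that $C_0M^{-\varsigma}\le\frac12$. Since $f\in\mathcal S$, we have $a_n=O(\delta_n^{1/2})$, and so $C_0^na_n\to0$. Iterating \eqref{eq:rec} gives $\|\nabla\A_{[0,t]}f\|=a_0\le C\mathbf N$.

\medskip\noindent\textbf{Step 4: the case $H=\frac12$, $p>2$, $\alpha=1$.} For $r\in J\in\mathcal P_n$ let $f_n(r)=\E[f(r)|\F^J]$, and put now $a_n^2=\sum_{J\in\mathcal P_n}\|\A_J\nabla(f-f_n)\|^2$. Poincar\'e's and H\"older's inequalities give $\|(f-f_n)(r)\|\le C\delta_n^\theta N(r)$. As $\|D_uf_n(r)\|\le\|D_uf(r)\|$, the same bound holds for $D_e(f-f_n)(r)$, when $e$ belongs to the set $\mathcal E$ attached to $J$. On $I\in\mathcal P_{n+1}$, the field $f_{n+1}-f_n$ is $\F^I$-measurable, so Lemma \ref{lem:frozen} gives
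\[
\|\A_I\nabla(f_{n+1}-f_n)\|\le C\delta_n^\theta\|N\|_{L^2(I)} .
\]
Applying \eqref{eq:split} to $f-f_n$, we get \eqref{eq:rec} with $\varsigma=\theta>0$. Hence $a_0\le C\mathbf N$ as before. Finally $\|\A_{[0,t]}\nabla f_0\|\le C\mathbf N$ by Lemma \ref{lem:frozen}.

\medskip\noindent\textbf{Step 5: the case $0<\alpha\le\frac1{2H}$, $\alpha<1$.} Let $h$ be deterministic. We apply Lemma \ref{lem:frozen} to the $\F_0$-measurable field $h(r,\epsilon(x-W^2(0,r)))$, with $\epsilon>0$, and rescale $x$. This gives
\begin{equation}\label{eq:small}
\Big\|(-\Delta)^{\alpha/2}\int_0^th(r,\epsilon W^1(0,r)+\cdot)\,dr\Big\|\le C\epsilon^{-\alpha}\|h\|_{L^2([0,T];L^p)} .
\end{equation}
Realize $B$ on $[0,T]$ as $\frac{\sqrt3}2\sum_{i\ge0}2^{-i}B^i$, where the $B^i$ are Brownian motions, independent of each other and of $\F_0$. Let $\mathcal G_n=\F_0\vee\sigma(B^i,\,i<n)$. Then $B$ is the sum of a $\mathcal G_n$-measurable process and of $2^{-n}\tilde B$, where $\tilde B$ is a Brownian motion independent of $\mathcal G_n$.

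Put $f_n=\E[f|\mathcal G_n]$ and $f_{-1}=0$. Poincar\'e's inequality in $\tilde B$ gives $\|(f-f_n)(r)\|\le C2^{-n}N(r)$. Given $\mathcal G_n$, the field $f_n-f_{n-1}$ is deterministic, and $W$ is a deterministic path plus a copy of $2^{-n}W^1(0,\cdot)$. By \eqref{eq:small} and Minkowski's inequality,
\[
\|(-\Delta)^{\alpha/2}\A_{[0,t]}(f_n-f_{n-1})\|\le C2^{n\alpha}2^{-n}\mathbf N .
\]
This is summable in $n$, which ends the proof of (i).

\medskip\noindent\textbf{Step 6: proof of (ii).} Suppose that \eqref{eq:main} holds for the fields described in (ii), with $\alpha>0$. Let $w$ be the first coordinate of $W$. Let $\Phi(r,y)=\sum_\lambda F_\lambda(r)e^{i\lambda y}$ be a finite sum over positive integers, where the $F_\lambda$ are the adapted processes chosen below. They and their Malliavin derivatives are bounded. We apply \eqref{eq:main} to the real and imaginary parts of $\chi(x/R)\Phi(r,x_1)$, with $\chi\ne0$ a Schwartz function. In $L^p(dx)$,
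\[
(1-\Delta)^{\alpha/2}\big[\chi\big(\tfrac{x+W_r}R\big)e^{i\lambda x_1}\big]=(1+\lambda^2)^{\alpha/2}\chi\big(\tfrac xR\big)e^{i\lambda x_1}+O\big((1+|W_r|)R^{d/p-1}\big).
\]
Dividing by $R^{d/p}$ and letting $R\to\infty$, we obtain \eqref{eq:main} for $\Phi$, with $\real^d$ replaced by the circle. There the $L^p$ norm dominates the $L^2$ norm, and Parseval's identity gives
\begin{equation}\label{eq:per}
\sum_\lambda\lambda^{2\alpha}\,\E\Big|\int_0^TF_\lambda(r)e^{i\lambda w_r}dr\Big|^2\le C\sup_{r,y}\Big(\E|\Phi(r,y)|^p+\int_0^T\E|D_u\Phi(r,y)|^pdu\Big)^{2/p}.
\end{equation}
If Assumption \ref{as:main} fails, we are in one of three cases.

\smallskip\emph{Case $\alpha>\frac1{2H}$.} Take a single frequency and $F_\lambda=1$. The left side of \eqref{eq:per} equals $\lambda^{2\alpha}\iint e^{-c\lambda^2|r-s|^{2H}}dr\,ds\ge c'\lambda^{2\alpha-1/H}$. This is unbounded, while the right side is constant.

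\smallskip\emph{Case $\alpha>1$ and $\alpha\ge\theta/H$.} Take $\lambda\in\{2,4,\dots,2^n\}$ and
\[
F_\lambda(r)=\lambda^{-\alpha}\exp\big(-i\lambda\,\E_{(r-\lambda^{-1/H})_+}w_r\big).
\]
Then $\E[F_\lambda(r)e^{i\lambda w_r}]\ge\lambda^{-\alpha}e^{-1/(4H)}$, so the left side of \eqref{eq:per} is at least $cn$. On the other hand $|\Phi|\le C$. The derivative $D_u\Phi(r,y)$ vanishes unless $v=r-u>2^{-n/H}$, and then
\[
|D_u\Phi(r,y)|\le v^{H-1/2}\sum_{\lambda>v^{-H}}\lambda^{1-\alpha}\le Cv^{H\alpha-1/2}.
\]
If $p=2$, the right side of \eqref{eq:per} is therefore bounded. If $p>2$, it is $O(n^{2/p})$, because $p(H\alpha-\frac12)\ge-1$. Both are impossible for large $n$.

\smallskip\emph{Case $(H,p,\alpha)=(\frac12,2,1)$.} Take a single frequency and
\[
F_\lambda(r)=\int_0^r\frac{e^{i\lambda(w_s-w_r)}}{r-s+\lambda^{-2}}\,ds,\quad\text{so that}\quad\int_0^TF_\lambda(r)e^{i\lambda w_r}dr=\int_0^T\log\big(1+\lambda^2(T-s)\big)e^{i\lambda w_s}ds .
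\]
Since $\E e^{i\lambda(w_s-w_{s'})}=e^{-\lambda^2|s-s'|/2}$, the left side of \eqref{eq:per} is at least $c(\log\lambda)^2$. The same covariance gives $\E|\int h(s)e^{i\lambda w_s}ds|^2\le4\lambda^{-2}\int h^2$ for real deterministic $h$. Hence $\E|F_\lambda(r)|^2\le4$ and, for $u<r$,
\[
\E|D_uF_\lambda(r)|^2=\lambda^2\,\E\Big|\int_0^u\frac{e^{i\lambda w_s}}{r-s+\lambda^{-2}}\,ds\Big|^2\le\frac4{r-u+\lambda^{-2}} .
\]
The right side of \eqref{eq:per} is thus $O(\log\lambda)$, a contradiction.\hfill$\square$

\medskip
We turn to the auxiliary results. Let $J\subset[0,T]$ be cut into consecutive intervals $I_0,\dots,I_{M-1}$ of length $\delta$. The two \emph{parity classes} are $\{I_1,I_3,\dots\}$ and $\{I_2,I_4,\dots\}$.

\begin{lemma}\label{lem:coord}
There are $c_0=c_0(H)\in(0,1]$ and a family $\mathcal E=\{e_{I,j}:I\ne I_0,\ 1\le j\le d\}$ in $\HH$ which satisfies \eqref{eq:E} and $\sum_{e\in\mathcal E}\langle e,h\rangle^2\le|h|_\HH^2$ for all $h\in\HH$. Moreover, put $\sigma=c_0\delta^H$ and $D_{I,j}=D_{e_{I,j}}$. If $I$ and $I'$ are in the same parity class, then $D_{I',j}W_r=\mathbf 1_{I=I'}\,\sigma\mathbf u_j$ for $r\in I$. Consequently, for regular $F$,
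\begin{equation}\label{eq:chain}
D_{I',j}\A_IF=\mathbf 1_{I=I'}\,\sigma\A_I\nabla_jF+\A_ID_{I',j}F .
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi\in C_c^\infty((-1,2))$ with $0\le\psi\le1$ and $\psi=1$ on $[0,1]$. Set
\[
\tilde\psi(u)=\frac1{\Gamma(H+\frac12)\Gamma(\frac32-H)}\int_{-\infty}^u(u-v)^{1/2-H}\psi''(v)\,dv .
\]
Euler's Beta integral gives $\int_{-\infty}^r(r-u)^{H-1/2}\tilde\psi(u)du=\int(r-v)_+\psi''(v)dv=\psi(r)$. The function $\tilde\psi$ vanishes on $(-\infty,-1]$ and is locally bounded. Two integrations by parts for $u>3$ show that $|\tilde\psi(u)|\le C(1+|u|)^{-3/2}$. For $I=[a,a+\delta]\ne I_0$ we define, on $[0,T]$,
\[
e_{I,j}(u)=c_0\,\delta^{-1/2}\,\tilde\psi\big((u-a)/\delta\big)\,\mathbf u_j .
\]
Since $a\ge\delta$, we have $D_{I,j}W_r=\sigma\psi((r-a)/\delta)\mathbf u_j$. This gives the values of $D_{I',j}W_r$ and the second bound in \eqref{eq:E}. The third follows by scaling. Finally $|\langle e_{I_i,j},e_{I_{i'},j'}\rangle|\le Cc_0^2(1+|i-i'|)^{-3/2}\mathbf 1_{j=j'}$. For small $c_0$, Schur's test shows that the Gram matrix $\mathsf G$ of $\mathcal E$ satisfies $\mathsf G\le\mathrm{Id}$. This gives the remaining claims.
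\end{proof}

Enlarge the probability space by a centred Gaussian vector $(\zeta_e)_{e\in\mathcal E}$, independent of $B$, with covariance $\mathrm{Id}-\mathsf G$. Set $\xi_e=\int_0^Te\cdot dB+\zeta_e$. Computing covariances, one sees that the $\xi_e$ are independent standard Gaussian variables, independent of $\F_0$ and of $B^\circ=B-\sum_e\xi_e\int_0^\cdot e(u)du$. Given $\F_0$ and $B^\circ$, a functional of $B$ is a function of $\xi$, and $D_e=\partial/\partial\xi_e$. We write $\xi_I=(\xi_{e_{I,j}})_{j\le d}$, and $\E^I$ for integration in $\xi_I$ alone.

\begin{lemma}\label{lem:orth}
Let $\mathcal I$ be a parity class and, for $I\in\mathcal I$, let $D'_I$ be the vector of the $D_{I',i}$ with $I'\in\mathcal I\setminus\{I\}$ and $i\le d$. For $G_I\in\D^{1,p}$ and $j\le d$,
\begin{align}
\Big\|\sum_{I\in\mathcal I}(G_I-\E^IG_I)\Big\|_p^2&\le C\sum_{I\in\mathcal I}\big(\|G_I\|_p^2+\|D'_IG_I\|_p^2\big),\label{eq:orth1}\\
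\Big\|\sum_{I\in\mathcal I}(D_{I,j}G_I-\E^ID_{I,j}G_I)\Big\|_p^2&\le C\sum_{I\in\mathcal I}\big(\|D_{I,j}G_I\|_p^2+\|D'_IG_I\|_p^2\big),\label{eq:orth2}
\end{align}
where $C$ depends only on $p$ and $d$, and vectors carry the Euclidean norm.
\end{lemma}

\begin{proof}
By density we may take the $G_I$ cylindrical. Let $L_I=\sum_iD^*_{I,i}D_{I,i}$ be the Ornstein-Uhlenbeck operator in $\xi_I$, let $L_I^{-1}$ be its pseudo-inverse, and let $S_{I,i}=D_{I,i}L_I^{-1}$. By Meyer's inequalities, the operators $S_{I,i}$, $D_{I,j}S_{I,i}$ and $S_{I,i}D_{I,j}$ are bounded on $L^p$. By the Marcinkiewicz-Zygmund theorem they are also bounded on $L^p(\ell^2)$. They act on $\xi_I$ only, so they commute with $D'_I$. Since $Y-\E^IY=\sum_iD^*_{I,i}S_{I,i}Y$, Inequality \eqref{eq:Meyer}, applied given the other coordinates, yields
\[
\Big\|\sum_{I\in\mathcal I}(Y_I-\E^IY_I)\Big\|_p^2\le C\sum_{I\in\mathcal I}\Big(\|Y_I\|_p^2+\sum_i\|S_{I,i}D'_IY_I\|_p^2\Big).
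\]
The choice $Y_I=G_I$ gives \eqref{eq:orth1}. For $Y_I=D_{I,j}G_I$ we have $S_{I,i}D'_IY_I=(S_{I,i}D_{I,j})D'_IG_I$, which gives \eqref{eq:orth2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:split}]
Take $\mathcal E$ from Lemma \ref{lem:coord}. The contribution of $I_0$ is bounded by the first term on the right of \eqref{eq:split}. In a parity class, let $G_I=\A_IF(x)$. By \eqref{eq:chain},
\[
\sigma\A_I\nabla_jF=D_{I,j}G_I-\A_ID_{I,j}F,\qquad D'_IG_I=\A_ID'_IF .
\]
Gaussian integration by parts gives $\E^ID_{I,j}G_I=\E^I[\xi_{e_{I,j}}G_I]$, whose $L^p$ norm is at most $\|G_I\|_p$. Hence \eqref{eq:orth2} yields
\[
\sigma\Big\|\sum_{I\in\mathcal I}\A_I\nabla_jF\Big\|_p\le C\sigma\Big(\sum_{I\in\mathcal I}\|\A_I\nabla_jF\|_p^2\Big)^{1/2}+C\sum_{I\in\mathcal I}\Big(\|\A_IF\|_p+\sum_{e\in\mathcal E}\|\A_ID_eF\|_p\Big).
\]
Divide by $\sigma$, and sum over $j$ and over the two classes.
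\end{proof}

The last lemma is an endpoint estimate in which no Malliavin derivative appears. For $H=\frac12$ and deterministic $f$, it is a classical consequence of the maximal regularity of the heat equation.

\begin{lemma}\label{lem:frozen}
Let $J=[s,t]\subset[0,T]$ and $f\in L^2(J;L^p(\Omega\times\real^d))$. Then
\[
\|\J^1_Jf\|_{(1/(2H))}^2+\|\J^2_Jf\|_{(1/(2H))}^2\le C\int_J\|f(r)\|^2dr,
\]
with $C$ independent of $J$. If $f$ is $\F^J$-measurable, the same bound holds for $\A_Jf$.
\end{lemma}

\begin{proof}
By density we may take $f\in\mathcal S$. Fix an integer $n\ge1/H$. For a function $h$ and $\lambda=2^l$, put
\[
h_l^\sharp=|\Pi_lh|+\lambda^{-1}|\nabla\Pi_lh|+\mathbf 1_{l\ge1}\lambda^{2n}|\Delta^{-n}\Pi_lh| .
\]
The Littlewood-Paley inequality gives $\|(\sum_l|h_l^\sharp|^2)^{1/2}\|_{L^p}\le C\|h\|_{L^p}$. For $q\in\{0,1\}$ and $0<v\le T$ we have, pointwise,
\begin{equation}\label{eq:point}
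|\nabla^qP_{\tau(v)}\Pi_lh|\le C\lambda^q\min\{1,(\lambda v^H)^{-2n}\}\,\big(P_{\tau(v)}|h_l^\sharp|^2\big)^{1/2}.
\end{equation}
If $l=0$ or $\lambda v^H\le1$, this is Jensen's inequality. Otherwise, write $\Pi_lh=\Delta^n\Delta^{-n}\Pi_lh$, put all derivatives on the heat kernel and use the Cauchy-Schwarz inequality.

Let $V_l(u,r,x)=|(\E_uf(r))_l^\sharp|^2(x)$. This field is $\F_u$-measurable, so
\[
P_{\tau(r-u)}V_l(u,r,W^2(u,r)+x)=\E_u[V_l(u,r,W_r+x)].
\]
Let $\kappa(v)=v^{H-1/2}\min\{1,v^{-2nH}\}$, which is integrable on $(0,\infty)$, and $\kappa_l(v)=\lambda^{1/H}\kappa(\lambda^{1/H}v)$. Write $\J^2_Jf=\int_JG(u,\cdot)\cdot dB(u)$. By \eqref{eq:point} and the Cauchy-Schwarz inequality,
\[
\lambda^{1/H}|\Pi_lG(u,x)|^2\le C\,\E_u\int_u^t\kappa_l(r-u)V_l(u,r,W_r+x)\,dr .
\]
We now use the square function norm of $W^{1/(2H),p}$, the $\ell^2$-valued BDG inequality, and \eqref{eq:Doob} with $q=p/2$. Then Minkowski's inequality in $r$ lets us remove the translation by $W_r$. With norms taken in $L^{p/2}(\Omega\times\real^d)$,
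\begin{align*}
\|\J^2_Jf\|^2_{(1/(2H))}&\le C\Big\|\int_J\int_s^r\sum_l\kappa_l(r-u)V_l(u,r,W_r+\cdot)\,du\,dr\Big\|_{L^{p/2}}\\
&\le C\int_J\Big\|\int_s^r\sum_l\kappa_l(r-u)V_l(u,r,\cdot)\,du\Big\|_{L^{p/2}}dr .
\end{align*}
By Jensen's inequality, $V_l(u,r,\cdot)\le\E_u|f(r)_l^\sharp|^2$. A second use of \eqref{eq:Doob} bounds the last norm by $C\|\sum_l|f(r)_l^\sharp|^2\|_{L^{p/2}}\le C\|f(r)\|^2$. This proves the bound on $\J^2$.

The integral $\int_0^\infty\lambda^{1/H}\min\{1,(\lambda v^H)^{-4n}\}dv$ is finite and independent of $\lambda$. So \eqref{eq:point} and the Cauchy-Schwarz inequality give
\[
\lambda^{1/H}|\Pi_l\J^1_Jf(x)|^2\le C\,\E_s\int_JV_l(s,r,W_r+x)\,dr .
\]
Summing over $l$ and taking the $L^{p/2}$ norm proves the bound on $\J^1$.

If $f$ is $\F_s$-measurable, then $g(r,u,\cdot)=0$ for $u>s$, and \eqref{eq:id} reads $\A_Jf=\J^1_Jf+\J^2_Jf$. If $f$ is $\F^J$-measurable, we reduce to this case by conditioning on the increments of $B$ after $t$, which are independent of $\F_t$, and we conclude by Minkowski's inequality.
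\end{proof}

\end{document}
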